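\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Universal Source Coding for Monotonic Distributions\\ by Counting Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shamir's redundancy bounds for sequences of length $n$ drawn from a monotonic distribution on $k$ letters. The proof uses no quantization. It rests on one identity: the Shtarkov sum of the monotonic class is the average of the unrestricted Shtarkov sums on $c$ letters, where $c$ is the number of cycles of a random permutation of $k$ letters. A single code, which does not know $k$, then pays at most $0.5\log(n/k^3)+7$ bits per parameter when $k\le n^{1/3}$, and at most $2n^{1/3}(\log k)^{2/3}+3\log k$ bits overall for every $k$. These bounds are stronger than the original ones, and they hold for every individual sequence. The minimax lower bound and the bounds for fast decaying distributions are also recovered by short arguments.

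{\bf Index Terms}: monotonic distributions, universal compression, average redundancy, individual redundancy, large alphabets, random permutations.
\end{abstract}

\section{Introduction}

A universal code must compress a sequence about as well as a code designed for its source, knowing only a class to which the source belongs. The excess length is the \emph{redundancy}. It can be measured on average \cite{davisson} or for each sequence \cite{shtarkov}. For independent and identically distributed (i.i.d.) sequences of length $n$ over $k=o(n)$ letters, each unknown probability costs about $0.5\log(n/k)$ bits. Once $k$ is of order $n$, the redundancy per symbol no longer vanishes.

Much less is paid if the source is \emph{monotonic}, that is, if the order of the letter probabilities is known. Foster, Stine, and Wyner \cite{foster} studied block codes for such sources over the integers. Shamir \cite{shamir} showed that the cost per parameter falls to about $0.5\log(n/k^3)$ bits for small $k$, and that $O(n^{1/3}(\log n)^2)$ bits overall suffice for every $k=O(n)$. This is Theorem~4 of \cite{shamir}, the central result of that paper, and it is the theorem we reprove. Its original proof builds two nonuniform grids and rounds the probabilities one at a time, preserving their order and their sum. It then describes the result by a different integer code in each regime. Infinite alphabets and individual sequences need further grids.

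Later work treated other ranges of $k$. Acharya, Jafarpour, Orlitsky, and Suresh \cite{ajos} obtained $O(\sqrt{n\log k\log n})$ bits, which is useful for very large alphabets but does not give the exponent $1/3$. Drmota, Shamir, and Szpankowski \cite{dss} showed that, for fixed or slowly growing $k$, the monotonic Shtarkov sum is asymptotically $1/k!$ times the unrestricted one. For bounded monotonic densities, Hore, Wang, and Ramdas \cite{hwr} recently proved an average bound of order $n^{1/3}$ and a pathwise bound of order $\sqrt{n\log n}$.

In this paper, we evaluate the monotonic Shtarkov sum exactly. The maximum likelihood (ML) monotonic distribution is constant on runs of consecutive letters. Reading the runs as cycles matches the $k!$ orderings of the alphabet with its $k!$ permutations, and this removes the order constraint altogether. The result is one inequality with one free parameter. Two values of that parameter give the whole theorem.

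The tools are classical. The form of the ML estimator is due to Grenander \cite{grenander}. The correspondence between runs and cycles is that of Sparre Andersen \cite{sparre} and of Bohnenblust and Spitzer \cite{spitzer}. It is familiar in order restricted inference \cite{bbbb} and in the distribution theory of Grenander's estimator \cite{groeneboom}. Writing the unrestricted Shtarkov sum as a convolution is also standard \cite{szpankowski}. For Gaussian models with convex constraints, an exact formula for the Shtarkov integral was given by Mourtada \cite{mourtada}. To our knowledge, the identity of Lemma~\ref{lem:cycles} and its use in coding are new. We prove everything that we need from these sources.

Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:lower} gives the lower bound. Section~\ref{sec:upper} contains the main theorem and its complete proof, which depends on no other result of this paper. Sections~\ref{sec:fast} and~\ref{sec:individual} apply it to infinite alphabets and to individual sequences. The Appendix gives an independent short proof of the average case bound alone. Theorem numbers in \cite{shamir} refer to the 2007 arXiv version.

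\section{Notation and Definitions}
\label{sec:notation}

Let $\M$ be the class of distributions $\theta$ on the positive integers with $\theta_1\ge\theta_2\ge\cdots$. Let $\M_k$ consist of those supported on $[k]=\{1,\ldots,k\}$. We take $k\ge2$ throughout. The i.i.d.\ probability of $x^n=(x_1,\ldots,x_n)$ is $P_\theta(x^n)$, and $H(\theta)$ is the entropy of one letter. We write $\log$ for the binary logarithm and $\ln$ for the natural one.

A code is a length function $L$ that satisfies Kraft's inequality. As in \cite{shamir}, lengths need not be integers. The \emph{average} and \emph{individual} redundancies per symbol are
\[
R_n(L,\theta)=\frac1n E_\theta L(X^n)-H(\theta),\qquad
\hat R_n(L,x^n)=\frac1n\Big[L(x^n)+\log\sup_{\theta\in\M}P_\theta(x^n)\Big].
\]
The \emph{Shtarkov sum} of a class $\Lambda$ is
\[
S(\Lambda)=\sum_{x^n}\ \sup_{\theta\in\Lambda}P_\theta(x^n).
\]
We write $C_m$ for the Shtarkov sum of the class of all distributions on $m$ letters, and $c(\tau)$ for the number of cycles of a permutation $\tau$.

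\section{Lower Bounds}
\label{sec:lower}

We first record the lower bound, against which the main theorem should be read. The proof is the standard maximum entropy argument; see \cite{cover} for the facts about entropy that it uses.

\begin{theorem}\label{thm:lower}
Let $G\subseteq\M_k$ have relative volume $v>0$, and let $\Theta$ be uniform on $G$. Every code $L$ satisfies
\begin{equation}\label{eq:lower}
E\,[\,nR_n(L,\Theta)\,]\ \ge\ \frac{k-1}{2}\log\frac{e^3n}{2\pi k^3}+\log v-O(\log k),
\end{equation}
where the implied constant is absolute.
\end{theorem}

\begin{proof}
Put $d=k-1$ and use the coordinates $\theta_2,\ldots,\theta_k$. The simplex has volume $1/d!$, and each of the $k!$ orderings occupies an equal share. Hence $\Theta$ has differential entropy $h(\Theta)=\log(v/(k!\,d!))$. The empirical frequencies estimate $\Theta$ with total mean squared error at most $1/n$. Since the Gaussian maximizes entropy, $h(\Theta\mid X^n)\le\frac d2\log\frac{2\pi e}{nd}$. The left side of \eqref{eq:lower} is at least $I(\Theta;X^n)=h(\Theta)-h(\Theta\mid X^n)$. Stirling's formula, in the form $\log(k!\,d!)=2d\log(k/e)+O(\log k)$, completes the proof.
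\end{proof}

Taking $v=1$ bounds the maximin and minimax redundancies. Once $n^\varepsilon\ge\pi^2$, this gives the first region of \cite[Theorem~1]{shamir}. Its second region follows by restricting to the first $\lfloor(\pi n^{1-\varepsilon}/2)^{1/3}\rfloor$ letters. Moreover, the sources on which a code beats the bound for $v=1$ by $\varepsilon\frac{k-1}{2}\log n$ bits have relative volume at most $n^{-\varepsilon(k-1)/2}$. This gives the first region of the bound for most sources, \cite[Theorem~2]{shamir}.

We do not prove the second region of that theorem, which fails as stated for $k=n$. Indeed, a uniform point of $\M_k$ is $\Theta_i=\sum_{j\ge i}W_j/j$, with $W$ uniform on the simplex. The $W_j$ have mean $1/k$, variance at most $1/k^2$, and negative correlations. With $\bar\theta=E\Theta$, it follows that $\mathrm{Var}\,\Theta_i\le\bar\theta_i/(ki)$. Bounding the divergence by the $\chi^2$ distance, the code $-\log P_{\bar\theta}$ has mean redundancy $O((n/k)\log k)$ bits overall. For $k=n$, Markov's inequality shows that most sources cost only $O((\log n)^2)$ bits.

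\section{Upper Bounds for Small and Large Alphabets}
\label{sec:upper}

We now state the main theorem. Its last assertion is Theorem~4 of \cite{shamir}, including the claim that $k$ need not be known.

\begin{theorem}\label{thm:main}
For every $n$ there is a code $L^*$, not depending on $k$, for which
\[
r_n(k)=\sup_{\theta\in\M_k}\ \max_{x^n\in[k]^n}\big[L^*(x^n)+\log P_\theta(x^n)\big]
\]
satisfies
\begin{align}
r_n(k)&\le\frac{k-1}{2}\log\frac{n}{k^3}+7(k-1)&&\text{for }k\le n^{1/3},\label{eq:small}\\
r_n(k)&\le2n^{1/3}(\log k)^{2/3}+3\log k&&\text{for all }k.\label{eq:large}
\end{align}
In particular, for fixed $\varepsilon>0$ and $n\to\infty$, every $\theta\in\M_k$ satisfies
\begin{equation}\label{eq:shamir}
R_n(L^*,\theta)\le
\begin{cases}
(1+\varepsilon)\frac{k-1}{2n}\log\frac{n(\log n)^2}{k^3},&k\le n^{1/3},\\[3pt]
(1+\varepsilon)(\log n)\left(\log\frac{k}{n^{1/3-\varepsilon}}\right)\frac{n^{1/3}}{n},&n^{1/3}<k=o(n),\\[3pt]
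(1+\varepsilon)\frac23(\log n)^2\,\frac{n^{1/3}}{n},&n^{1/3}<k=O(n).
\end{cases}
\end{equation}
\end{theorem}

The code is a mixture of Shtarkov's normalized ML codes, so the task is to bound $S(\M_k)$. A Shtarkov sum can be viewed as the effective number of sources in a class, and $\M_k$ contains one source from each orbit under relabeling of the letters. Burnside's lemma counts orbits by averaging fixed points. The next lemma shows that the same rule holds exactly for these Shtarkov sums.

\begin{lemma}\label{lem:cycles}
With $\tau$ ranging over the permutations of $[k]$,
\[
S(\M_k)=\frac1{k!}\sum_\tau C_{c(\tau)}.
\]
\end{lemma}

\begin{proof}
For an ordering $\sigma=\sigma_1\cdots\sigma_k$ of $[k]$, let $\M_\sigma$ be the class of distributions with $\theta_{\sigma_1}\ge\cdots\ge\theta_{\sigma_k}$. For a permutation $\tau$, let $\Lambda_\tau$ be the class of distributions that are constant on each cycle of $\tau$. By relabeling, $S(\M_\sigma)=S(\M_k)$. A source in $\Lambda_\tau$ picks a cycle with an arbitrary distribution, and then a uniform letter in that cycle. Summing out the uniform choices gives $S(\Lambda_\tau)=C_{c(\tau)}$. It therefore suffices to prove
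\begin{equation}\label{eq:pointwise}
\sum_\sigma\ \max_{\theta\in\M_\sigma}\prod_i\theta_i^{y_i}
=\sum_\tau\ \max_{\theta\in\Lambda_\tau}\prod_i\theta_i^{y_i}
\end{equation}
for the vector $y$ of letter counts of each $x^n$, and then to sum over $x^n$.

Write $y(J)=\sum_{i\in J}y_i$, $\bar y(J)=y(J)/|J|$, and $N=y([k])$. We may assume that the $y_i$ are positive reals and that distinct nonempty sets $J$ have distinct averages $\bar y(J)$. Indeed, the counts are a limit from above of such vectors. Each maximum passes to this limit, because the product is nonincreasing in $y$ and converges on the dense set of strictly positive $\theta$.

Fix $\sigma$ and a maximizer $\theta\in\M_\sigma$; all its components are positive. Cut the word $\sigma$ into the maximal \emph{runs} on which $\theta$ is constant. Let $J$ be a nonempty prefix of a run $I$. Multiply $\theta$ by $e^t$ on $J$ and renormalize. The result stays in $\M_\sigma$ for small $t>0$, and also for small $t<0$ if $J=I$. The derivative of $\sum_i y_i\ln\theta_i$ at $t=0$ is $y(J)-N\theta(J)$. This is therefore at most $0$, and equals $0$ if $J=I$. Since the averages are distinct,
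\begin{equation}\label{eq:runs}
\theta_i=\bar y(I)/N\ \text{ for }i\in I,\qquad
\bar y(J)<\bar y(I)\ \text{ for every proper prefix $J$ of $I$}.
\end{equation}

Close each run into a cycle, and call the resulting permutation $\tau$. By \eqref{eq:runs}, $\theta$ gives each cycle $I$ its empirical mass $y(I)/N$, so $\theta$ is also the maximizer over $\Lambda_\tau$. Thus the terms of $\sigma$ and $\tau$ in \eqref{eq:pointwise} are equal.

Finally, $\tau$ determines $\sigma$. The runs must appear in decreasing order of $\bar y(I)$. Also, each cycle can be opened into a run in only one way: if both $UV$ and $VU$ satisfied \eqref{eq:runs}, then $U$ and $V$ would each have a smaller average than their union. So $\sigma\mapsto\tau$ is an injection between two sets of size $k!$. It is therefore a bijection, and \eqref{eq:pointwise} follows.
\end{proof}

For the unrestricted sums, a Chernoff bound is enough.

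\begin{lemma}\label{lem:multinomial}
For all $m\ge1$ and $a>0$, \ $C_m\le m\,e^{n/(2a^2)}(1+a)^{m-1}$.
\end{lemma}

\begin{proof}
Let $p_s=s^se^{-s}/s!$, with $p_0=1$. For $s\ge1$, Stirling's bound gives $p_s\le(2\pi s)^{-1/2}$. Also, $sp_s$ is increasing, since its successive ratios are $(1+1/s)^{s+1}/e>1$. Group the sequences by their counts, insert the factor $1=\sum_is_i/n$, and use symmetry:
\[
C_m=\sum_{s_1+\cdots+s_m=n}\frac{p_{s_1}\cdots p_{s_m}}{p_n}
=m\sum_{s_1+\cdots+s_m=n}\frac{s_1p_{s_1}}{np_n}\,p_{s_2}\cdots p_{s_m}
\le m\sum_{s_2+\cdots+s_m\le n}p_{s_2}\cdots p_{s_m}.
\]
For $t=1/(2a^2)$, the last sum is at most $e^{tn}\big(\sum_{s\ge0}p_se^{-ts}\big)^{m-1}$, and
\[
\sum_{s\ge0}p_se^{-ts}\le1+\int_0^\infty\frac{e^{-ts}}{\sqrt{2\pi s}}\,ds=1+\frac1{\sqrt{2t}}=1+a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L^*=-\log Q$, where $Q$ is the probability distribution
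\[
Q(x^n)=\sum_{k\ge2}\frac1{k(k-1)}\cdot\frac{\max_{\theta\in\M_k}P_\theta(x^n)}{S(\M_k)}.
\]
Keeping one term gives $r_n(k)\le\log(k^2S(\M_k))$. Next,
\[
\sum_\tau z^{c(\tau)}=z(z+1)\cdots(z+k-1),
\]
because letter $j$ either starts a new cycle or is inserted after one of the $j-1$ earlier letters. Combine the two lemmas, using $c(\tau)\le k$ and $z=1+a$. For every $a>0$, we obtain
\begin{equation}\label{eq:master}
r_n(k)\le3\log k+\frac{n\log e}{2a^2}+\sum_{j=2}^k\log\Big(1+\frac aj\Big).
\end{equation}

If $k\le n^{1/3}$, take $a=\sqrt{n/k}\ge k$. Then $1+a/j\le2a/j$. Since $k!\ge(k/e)^{k-1}$, the sum in \eqref{eq:master} is at most $(k-1)\log(2e\sqrt{n/k^3})$. This gives \eqref{eq:small}, because $3\log k+\frac k2\log e+(k-1)\log(2e)\le7(k-1)$.

For any $k$, the sum in \eqref{eq:master} is at most $a(\log e)\sum_{j=2}^k1/j\le a\log k$. Taking $a=(n/\log k)^{1/3}$ gives \eqref{eq:large}.

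Averaging over $x^n$ shows that $nR_n(L^*,\theta)\le r_n(k)$. The first line of \eqref{eq:shamir} follows from \eqref{eq:small} as soon as $\log\log n\ge7$. The other two lines are at least $\min(\varepsilon,2/3)\,n^{-2/3}(\log n)^2$, whereas \eqref{eq:large} gives $R_n(L^*,\theta)=O(n^{-2/3}(\log n)^{2/3})$ for $k=O(n)$.
\end{proof}

\section{Upper Bounds for Fast Decaying Distributions}
\label{sec:fast}

Infinite alphabets need no new estimate. Replacing every rare letter by the letter $1$ keeps the source monotonic, and the replaced letters can be sent separately.

\begin{theorem}\label{thm:fast}
For every $n$ there is a code $L^\dagger$ such that, for all $\theta\in\M$ of finite entropy and all $m\ge2$,
\[
nR_n(L^\dagger,\theta)\le r_n(m)+1+n\sum_{i>m}\theta_i\big[\log n+\log i+2\log(1+\log i)+2\big].
\]
\end{theorem}

\begin{proof}
Describe $x^n$ by the $L^*$ codeword of some sequence $z^n$, followed by a list of corrections and a stop bit. A correction consists of a flag bit, a position ($\log n$ bits), and the correct letter $i$. Elias' code \cite{elias} spends at most $1+\log i+2\log(1+\log i)$ bits on that letter. Let $L^\dagger(x^n)$ be the length of the shortest such description.

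For the bound, form $z^n$ by changing every letter above $m$ to $1$. Then $Z^n$ is i.i.d.\ with a distribution in $\M_m$ of entropy at most $H(\theta)$, so $EL^*(Z^n)\le nH(\theta)+r_n(m)$. The expected number of corrections to the letter $i>m$ is $n\theta_i$.
\end{proof}

For $m=n^\rho$ with $\rho\ge\varepsilon$, the bracket is at most $(1+o(1))(1+1/\rho)\log i$. This gives the tail term in Theorems~5 and~6 of \cite{shamir}. Both theorems follow by comparing their remaining terms with $r_n(m)+1$.
\begin{itemize}
\item For Theorem~5(I) with $m=o(n^{1/3})$, \eqref{eq:small} gives $(1+o(1))\frac{m-1}2\log(n/m^3)$. For larger $m$, \eqref{eq:large} gives $O(\rho n^{1/3}\log n)$. This is of lower order than the required $\frac12(\rho+\frac23)(\rho+\varepsilon-\frac13)n^{1/3}(\log n)^2$.
\item For Theorem~5(II), \eqref{eq:large} gives $r_n(m)=o(n)$ whenever $\log m=o(n)$.
\item For Theorem~6, let $\alpha\ge0$ and $\rho\ge\alpha+\varepsilon$. Taking $a=n^\alpha$ in \eqref{eq:master} gives $r_n(m)\le4\rho n^\alpha\log n+(\log e)n^{1-2\alpha}$. For large $n$, even after adding one bit, this is below the required $\frac12(\rho+2\alpha)(\rho-\alpha)n^\alpha(\log n)^2+5(\log e)n^{1-2\alpha}$.
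\end{itemize}

\section{Individual Sequences}
\label{sec:individual}

Theorem~\ref{thm:main} was proved sequence by sequence, so the individual case needs no separate code.

\begin{corollary}\label{cor:individual}
Every $x^n\in[k]^n$ satisfies $n\hat R_n(L^*,x^n)\le r_n(k)$. Furthermore,
\[
\min_L\ \max_{x^n\in[k]^n}n\hat R_n(L,x^n)=\log\Big(\frac1{k!}\sum_\tau C_{c(\tau)}\Big).
\]
\end{corollary}

\begin{proof}
Conditioning $\theta\in\M$ on $[k]$ preserves monotonicity and does not decrease $P_\theta(x^n)$. The supremum in $\hat R_n$ may thus be taken over $\M_k$, which proves the first claim. By Kraft's inequality, the minimax value is at least $\log S(\M_k)$, and the normalized ML code attains it \cite{shtarkov}. Now apply Lemma~\ref{lem:cycles}.
\end{proof}

The corollary contains Theorem~7 of \cite{shamir}, without its assumption that the empirical distribution is monotonic. For arbitrary sequences over $O(n)$ letters, it replaces the $O(\sqrt n(\log n)^2)$ bits of Theorem~8 there by $O(n^{1/3}(\log n)^{2/3})$. The identity permutation contributes the term $C_k/k!$ found in \cite{dss}. Finally, \cite{ajos} shows that the redundancy per symbol vanishes if $\log k=o(n/\log n)$ and does not vanish if $\log k=\Omega(n)$. By \eqref{eq:large}, it vanishes whenever $\log k=o(n)$, which closes that gap.

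\section{Summary and Conclusions}

A bijection between orderings and permutations reduces universal coding of monotonic sources to unrestricted coding over the cycles of a random permutation. One inequality, \eqref{eq:master}, then covers small and large alphabets, on average and for individual sequences. For $k\le n^{1/3}$, the minimax redundancy in both senses is $\frac{k-1}2\log(n/k^3)+O(k)$ bits. For $n^{1/3}<k=O(n)$, it is $\Omega(n^{1/3})$ and $O(n^{1/3}(\log n)^{2/3})$ bits. We have not determined the exact logarithmic factor in that range.

\appendix
\section{--~~A Second Proof of the Average Bound \eqref{eq:shamir}}

If only \eqref{eq:shamir} is wanted, the quantization approach of \cite{shamir} can also be made very short. The device is to round the ratios $\theta_i/\theta_1$ and to normalize afterwards. Mixing over a net is standard \cite{yb}, and monotonic nets are counted in the same way in online isotonic regression \cite{kkm}. In this appendix, redundancy and divergence are measured in nats.

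Fix $k$ and an integer $B$ with $\delta=\ln(nk)/B\le1$. For $\theta\in\M_k$, set
\[
j_i=\min\{B,\lfloor\delta^{-1}\ln(\theta_1/\theta_i)\rfloor\},\qquad
w_i=\theta_1e^{-\delta j_i}\ge\theta_i,\qquad
\varphi_i=w_i\Big/\sum_lw_l ,
\]
with $j_i=B$ if $\theta_i=0$. Since $\ln\sum_lw_l\le\sum_lw_l-1$,
\[
D(\theta\|\varphi)\le\sum_i\big[w_i-\theta_i-\theta_i\ln(w_i/\theta_i)\big]\le\delta^2+1/n.
\]
Indeed, if $j_i<B$, the $i$th term is $\theta_i(e^u-1-u)\le\theta_i\delta^2$ for some $u\in[0,\delta)$. Otherwise, it is at most $w_i\le1/(nk)$.

The distribution $\varphi$ is determined by $0=j_1\le\cdots\le j_k\le B$. It therefore takes at most $K=\binom{B+k-1}{k-1}$ values. Mix the corresponding $P_\varphi$ uniformly, and mix over $k$ with weights $1/(k(k-1))$. The overall redundancy is at most $\ln K+n\delta^2+1+2\ln k$.

For $k\le n^{1/3}$, choose $B=\lceil\sqrt{n/k}\,\ln(nk)\rceil\ge k$ and use $K\le(2eB/(k-1))^{k-1}$. The redundancy is at most $\frac{k-1}2\ln(n(\ln n)^2/k^3)+O(k)$. The $O(k)$ term is negligible, because the logarithm tends to infinity. For larger $k$, choose $B=\lceil(n\ln n)^{1/3}\rceil$ and use $K\le k^B$. When $k=O(n)$, the redundancy is $O(n^{1/3}(\ln n)^{4/3})$. This proves all three lines of \eqref{eq:shamir}. \hfill$\Box$

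\begin{thebibliography}{99}

\bibitem{ajos} J. Acharya, A. Jafarpour, A. Orlitsky, and A. T. Suresh, ``Efficient compression of monotone and $m$-modal distributions,'' in \emph{Proc. IEEE Int. Symp. Inform. Theory}, 2014.

\bibitem{bbbb} R. E. Barlow, D. J. Bartholomew, J. M. Bremner, and H. D. Brunk, \emph{Statistical Inference under Order Restrictions}. Wiley, 1972.

\bibitem{cover} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.

\bibitem{davisson} L. D. Davisson, ``Universal noiseless coding,'' \emph{IEEE Trans. Inform. Theory}, vol. 19, 1973.

\bibitem{dss} M. Drmota, G. I. Shamir, and W. Szpankowski, ``Sequential universal modeling for non-binary sequences with constrained distributions,'' arXiv:2005.10320.

\bibitem{elias} P. Elias, ``Universal codeword sets and representations of the integers,'' \emph{IEEE Trans. Inform. Theory}, vol. 21, 1975.

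\bibitem{foster} D. P. Foster, R. A. Stine, and A. J. Wyner, ``Universal codes for finite sequences of integers drawn from a monotone distribution,'' \emph{IEEE Trans. Inform. Theory}, vol. 48, 2002.

\bibitem{grenander} U. Grenander, ``On the theory of mortality measurement, Part II,'' \emph{Skand. Aktuarietidskr.}, vol. 39, 1956.

\bibitem{groeneboom} P. Groeneboom, ``Grenander functionals and Cauchy's formula,'' arXiv:1902.08806.

\bibitem{hwr} R. Hore, R. Wang, and A. Ramdas, ``Online monotone density estimation and log-optimal calibration,'' arXiv:2602.08927.

\bibitem{kkm} W. Kot{\l}owski, W. M. Koolen, and A. Malek, ``Online isotonic regression,'' arXiv:1603.04190.

\bibitem{mourtada} J. Mourtada, ``Universal coding, intrinsic volumes, and metric complexity,'' \emph{J. Eur. Math. Soc.}, doi:10.4171/JEMS/1649.

\bibitem{shamir} G. I. Shamir, ``Universal source coding for monotonic and fast decaying monotonic distributions,'' arXiv:0704.0838, 2007; journal version in \emph{IEEE Trans. Inform. Theory}, vol. 59, 2013.

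\bibitem{shtarkov} Y. M. Shtarkov, ``Universal sequential coding of single messages,'' \emph{Probl. Inform. Transm.}, vol. 23, 1987.

\bibitem{sparre} E. Sparre Andersen, ``On the fluctuations of sums of random variables II,'' \emph{Math. Scand.}, vol. 2, 1954.

\bibitem{spitzer} F. Spitzer, ``A combinatorial lemma and its application to probability theory,'' \emph{Trans. Amer. Math. Soc.}, vol. 82, 1956.

\bibitem{szpankowski} W. Szpankowski, ``On asymptotics of certain recurrences arising in universal coding,'' \emph{Probl. Inform. Transm.}, vol. 34, 1998.

\bibitem{yb} Y. Yang and A. Barron, ``Information-theoretic determination of minimax rates of convergence,'' \emph{Ann. Statist.}, vol. 27, 1999.

\end{thebibliography}

\end{document}
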